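\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BH}{\mathbb{H}}
\newcommand{\BI}{\mathbb{I}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BW}{\mathbb{W}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
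\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\Sym}{\BR^{3\times3}_{0,\mathrm{sym}}}
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of non-uniqueness for the inviscid\\
primitive and Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chiodaroli and Mich\'alek obtained infinitely many global weak solutions of the
inviscid primitive and Boussinesq equations from a theorem on an abstract
Euler-type system whose energy density is prescribed at every time. We give a
short, self-contained proof of this theorem. Each perturbation is an explicit
convex combination of plane waves and gains energy at all times at once. No
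convex hull, shifted grid or Baire category argument is needed. The same
iteration with other cut-off functions produces initial data with infinitely
many dissipative solutions.
\end{abstract}

\section{Introduction}

The Boussinesq and primitive equations describe a rotating fluid driven by
buoyancy. Let $U\subseteq\BR^3$ be a nonempty bounded open set with points
$\vx=(x,y,z)$, let $T>0$, and put $Q=(0,T)\times U$. In both models the velocity
$\vu=(u,v,w)$ and the temperature $\theta$ satisfy
\begin{equation}\label{eq:temp}
 \diver\vu=0,\qquad
 \partial_t\theta+\vu\cdot\nabla\theta=L\theta,\qquad
 L=\lambda_1(\partial^2_{xx}+\partial^2_{yy})+\lambda_2\partial^2_{zz},
\end{equation}
with constants $\lambda_1,\lambda_2>0$. The \emph{inviscid Boussinesq equations}
consist of \eqref{eq:temp} and
\begin{equation}\label{eq:bous}
 \partial_t\vu+\diver(\vu\otimes\vu)+\Omega\times\vu+\nabla p=-\theta\ve_3,
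\end{equation}
where $p$ is the pressure and $\Omega\times\vu$ is the Coriolis force. In the
\emph{extended primitive equations} of \cite{CM}, \eqref{eq:bous} is replaced by
\begin{equation}\label{eq:prim}
 \partial_t\vu+\diver(\vu\otimes\vu)+\Omega\times\vu+\nabla p=0,\qquad
 \partial_zp=-\theta .
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{eq:bc}
 \vu\cdot\vn=0,\quad\theta=0\quad\text{on }(0,T)\times\partial U,\qquad
 \vu(0)=\vu_0,\quad\theta(0)=\theta_0 ,
\end{equation}
with $\vn$ the outer normal. Discarding the evolution equation and the initial
condition for $w$ from the extended system leaves the \emph{inviscid primitive
equations}.

We briefly review earlier work. The viscous primitive equations are globally well
posed \cite{CT}, whereas smooth inviscid solutions can blow up \cite{CINT}.
Chiodaroli and Mich\'alek \cite{CM} showed that the systems above have infinitely
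many global weak solutions for bounded continuous initial velocities, and
infinitely many dissipative ones for some bounded initial velocities. Following
Feireisl \cite{F}, they reduce the problem to an abstract Euler-type system. The
oscillatory lemma and the construction of the special data are quoted in
\cite{CM} from \cite{DFM,F}, and go back to De~Lellis and Sz\'ekelyhidi
\cite{DS09,DS10}. Written out in full, this proof computes a convex hull, finds
long admissible segments in it, and localizes the corresponding waves by a
potential. It then places the waves on a shifted grid, so that no time is missed,
and applies Baire's theorem. A separate iteration gives the special data. Boutros,
Markfelder and Titi \cite{BMT} have extended the method of \cite{DS10} to a general
framework, formulated through convex and $\Lambda$-convex hulls, which covers
several geophysical models.

The closest simplification known to us is due to Demmel and Wiedemann
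\cite[Lemma~4]{DW}. For the Euler equations they use a direct iteration with
waves on disjoint boxes, polarized along a leading eigenvector of the Reynolds
stress. As they point out, their perturbation gives up pointwise control of the
energy density. Moreover, its energy gain is integrated in time. The abstract
theorem of \cite{CM} prescribes the energy \emph{density} at \emph{every} time,
so it requires more.

We use the same polarization as \cite{DW} and meet the two requirements as follows.
\begin{itemize}
\item Each wave travels along the component of the velocity orthogonal to its
polarization. Its flux can then be taken trace-free, which preserves control of
the energy density. The resulting direction appears in
\cite[proof of Lemma~3.2(iv)]{DS10}, where it serves to identify extreme points.
We use it as the wave itself, and localize it by the identity
$\diver(\nabla\vA+\nabla\vA^T)=\Delta\vA$ for divergence-free $\vA$.
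\item The waves overlap: they are averaged with a partition of unity. The average
is admissible by convexity, and distinct frequencies make the waves almost
orthogonal on each time slice. Superpositions of waves with distinct wave vectors
are familiar from \cite{DS13}; here they replace the shifted grid.
\end{itemize}
A single iteration with almost orthogonal increments, a device taken from
\cite[Section~5]{DS10} and \cite[Section~6]{F}, then yields both the solutions and
the special data. The abstract theorems are proved from first principles, and the
applications quote only classical linear parabolic theory and Sard's theorem.

Two hypotheses in \cite{CM} need adjusting, whatever proof is used. The printed
range of energy profiles is too large to be true (Remark~\ref{rem:Z}), and the
definition of a solution imposes a trace condition on $\theta_0$
(Remark~\ref{rem:theta}).

Section~\ref{sec:main} states the results for the two models, and
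Section~\ref{sec:abs} reduces the existence statements to the abstract theorem.
That theorem is proved in Sections~\ref{sec:ex} and~\ref{sec:osc}.
Section~\ref{sec:diss} treats dissipative solutions. Section~\ref{sec:app} contains
two linear lemmas needed only for the applications.

\section{The main results}\label{sec:main}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm
of $L^2(U)$, $C_b$ for bounded continuous functions, and $\CD$ for smooth
compactly supported ones. A field $\vv\in L^\infty(U;\BR^3)$ is \emph{solenoidal}
if $\langle\vv,\nabla\phi\rangle=0$ for all $\phi\in\CD(\BR^3)$; this encodes the
boundary condition. With $L^2_w$ denoting $L^2$ in its weak topology, put
\begin{align*}
 Y&=\{\vu\in C([0,T];L^2_w(U;\BR^3))\cap L^\infty(Q;\BR^3):
      \vu(t)\text{ is solenoidal for all }t\},\\
 \CW_q&=W^{1,q}(0,T;L^q(U))\cap L^q(0,T;W^{2,q}(U)\cap W^{1,q}_0(U)).
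\end{align*}
For both models we assume that $\partial U\in C^2$, $\Omega\in L^\infty(U;\BR^3)$,
$\theta_0\in C_b(U)$ and
\begin{equation}\label{eq:trace}
 \theta_0=\Psi(0)\quad\text{for some }q\in(1,\infty)\text{ and }\Psi\in\CW_q .
\end{equation}

\subsection{The Boussinesq equations}

\begin{dfn}\label{dfn:bous}
A \emph{weak solution of the Boussinesq equations} is a triple
$(\vu,p,\theta)\in Y\times L^1(Q)\times\CW_q$, for some $q\in(1,\infty)$, which
takes the initial values in \eqref{eq:bc} and satisfies \eqref{eq:bous} in
$\CD'(Q)$ and the temperature equation almost everywhere. It is
\emph{dissipative} if
$E_{Bous}(t)=\int_U(\frac12|\vu|^2+z\theta)(t,\vx)\de\vx$ is non-increasing on
$[0,T)$.
\end{dfn}

Since $\vu$ is weakly continuous, the momentum equation then also holds in the
form used in \cite{CM}, with test functions in $\CD([0,T)\times U)$ and an
initial term.

\begin{thm}\label{thm:bous}
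{\rm(a)} Every solenoidal $\vu_0\in C_b(U;\BR^3)$ is the initial velocity of
infinitely many weak solutions of the Boussinesq equations.

{\rm(b)} Some solenoidal $\vu_0\in L^\infty(U;\BR^3)$ is the initial velocity of
infinitely many dissipative weak solutions.
\end{thm}

\subsection{The primitive equations}

\begin{dfn}
\emph{Weak solutions of the extended primitive equations} are defined as in
Definition~\ref{dfn:bous}, with \eqref{eq:prim} in place of \eqref{eq:bous}. They
are \emph{dissipative} if $E_{Prim}(t)=\frac12\|\vu(t)\|^2$ is non-increasing on
$[0,T)$.
\end{dfn}

\begin{thm}\label{thm:prim}
Statements {\rm(a)} and {\rm(b)} of Theorem~\ref{thm:bous} also hold for the
extended primitive equations.
\end{thm}

In particular, the primitive equations have infinitely many weak solutions
whenever $(u_0,v_0)$ is the horizontal part of a bounded continuous solenoidal
field.

\begin{rem}\label{rem:theta}
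The theorems of \cite{CM} assume $\theta_0\in L^\infty\cap C^2$ and do not list
\eqref{eq:trace}. This condition is necessary for a weak solution to exist: take
$\Psi=\theta$. It holds for $\theta_0\in W^{1,2}_0(U)$, which includes the data
admitted in the parabolic lemma of \cite{CM}. Without \eqref{eq:trace} our proofs
give the same results, except that $\theta$ is a distributional solution in
$C([0,T];L^2(U))\cap L^2(0,T;W^{1,2}_0(U))$.
\end{rem}

\section{Abstract Euler-type system}\label{sec:abs}

For bounded functions in $C([0,T];L^2_w(U))$ we write $f_n\wto f$ if the $f_n$ are
uniformly bounded and $\sup_t|\langle f_n(t)-f(t),\phi\rangle|\to0$ for each
$\phi\in L^2(U)$. For uniformly bounded sequences, this is convergence in the norm
\[
 \|f\|_*=\sum_{i\ge1}2^{-i}\sup_{t\in[0,T]}|\langle f(t),\phi_i\rangle|,
\]
where $(\phi_i)$ is an orthonormal basis of $L^2$. Approximation by a finite net
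in $L^2$ shows that
\begin{equation}\label{eq:compact}
 f_n\wto0\quad\Longrightarrow\quad
 \sup_{t\in[0,T],\ \phi\in F}|\langle f_n(t),\phi\rangle|\to0
 \quad\text{for every compact }F\subseteq L^1(U).
\end{equation}
The space of symmetric trace-free matrices is $\Sym$. Symmetric matrices carry the
operator norm $|\cdot|$ and are ordered as quadratic forms.

The abstract results need no regularity of $\partial U$. Similarly to \cite{F}, we
fix an open set $U'\subseteq U$ of full measure on which continuity is required,
and put $Q'=[0,T)\times U'$. The reader may take $U'=U$ except in
Section~\ref{sec:refprim}. Let $\BH\colon Y\to C_b(Q';\Sym)$ and
$\Pi\colon Y\to C_b(Q')$ satisfy:
\begin{itemize}
\item[(H1)] if $\vu_n\wto\vu$, then $\BH[\vu_n]\to\BH[\vu]$ and
$\Pi[\vu_n]\to\Pi[\vu]$ uniformly on $Q'$;
\item[(H2)] if $\supp(\vu-\vv)\subseteq(\tau,T)\times\overline U$, then
$\BH[\vu]=\BH[\vv]$ and $\Pi[\vu]=\Pi[\vv]$ on $[0,\tau)\times U'$.
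\end{itemize}
Both conditions follow from the hypotheses in \cite[Section~3]{CM}. The bounds on
$\BH$ and $\Pi$ also assumed there will not be needed. A \emph{weak solution of the
abstract system} is a field $\vu\in Y$ with
\begin{equation}\label{eq:abs}
 \partial_t\vu+\diver(\vu\otimes\vu+\BH[\vu])+\nabla\Pi[\vu]=0
 \quad\text{in }\CD'(Q),\qquad\vu(0)=\vu_0 .
\end{equation}

\begin{thm}\label{thm:abs}
Assume {\rm(H1)} and {\rm(H2)}. Let $\vu_0\in C_b(U;\BR^3)$ be solenoidal, and view
it also as a time-independent element of $Y$. Let $Z\in C([0,T])$ satisfy
\begin{equation}\label{eq:Z}
 \inf_{Q'}\Big(Z-\Pi[\vu_0]-\lambda_{\max}\big(\vu_0\otimes\vu_0+\BH[\vu_0]\big)\Big)>0,
\end{equation}
as every sufficiently large $Z$ does. Then \eqref{eq:abs} has infinitely many weak
solutions such that
\begin{equation}\label{eq:energy}
 \tfrac12|\vu(t)|^2+\tfrac32\Pi[\vu](t)=\tfrac32Z(t)\quad\text{a.e. in }U
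\end{equation}
for every $t\in(0,T)$. More generally, the conclusion holds for any $\vu_0$ and any
$Z\in C([0,T])$ that admit a subsolution on $(0,T)$ with initial value $\vu_0$
(Definition~\ref{dfn:sub}).
\end{thm}

\begin{rem}\label{rem:Z}
The statement in \cite{CM} asks only that $\sup Z>\overline\Pi$, where
$\overline\Pi$ is a strict upper bound for $\Pi$. This is not sufficient. If
$\BH=0$ and $\Pi=0$, it allows every constant $Z>0$, whereas \eqref{eq:energy} and
weak continuity at $t=0$ force $|\vu_0|^2\le3Z$. The proof in \cite{CM} uses that
$(\vu_0,0)$ is a subsolution. Theorem~\ref{thm:abs} covers every $Z$ for which
this pair, or any other, is a subsolution in the sense of \cite{CM}.
\end{rem}

We first deduce part (a) of Theorems~\ref{thm:bous} and~\ref{thm:prim}. Let $\CR$ be
the right inverse of the divergence from Lemma~\ref{lem:div}, and let $\Theta[\vu]$
be the temperature associated with $\vu\in Y$ in Lemma~\ref{lem:heat}.

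\subsection{Reformulation of the Boussinesq equations}\label{sec:refbous}

Take $U'=U$ and
\[
 \BH[\vu]=\CR\big(\Omega\times\vu+\Theta[\vu]\ve_3\big),\qquad
 \Pi[\vu]=\tfrac23z\,\Theta[\vu].
\]
The two lemmas give (H1) and (H2). If $\vu$ solves \eqref{eq:abs}, then
$(\vu,\Pi[\vu],\Theta[\vu])$ solves the Boussinesq equations. Thus
Theorem~\ref{thm:abs} implies Theorem~\ref{thm:bous}(a).

\subsection{Reformulation of the extended primitive equations}\label{sec:refprim}

Extend $\Theta[\vu]$ by zero outside $U$ and put
\begin{gather*}
 \Gamma[\vu](t,\vx)=-\int_{-\infty}^z\Theta[\vu](t,x,y,s)\de s,\\
 \BH[\vu]=\CR(\Omega\times\vu),\qquad
 \Pi[\vu]=\Gamma[\vu]-\frac1{|U|}\int_U\Gamma[\vu]\de\vx .
\end{gather*}
Let $U'$ be $U$ with all vertical lines tangent to $\partial U$ removed. These lines
lie over the critical values of the projection $\partial U\to\BR^2$, which form a
compact null set by Sard's theorem. Hence $U'$ is open and has full measure. Every
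other vertical line meets $\partial U$ in finitely many points, so
$\Gamma[\vu],\Pi[\vu]\in C_b(Q')$ by dominated convergence. The two lemmas again
give (H1) and (H2). Since $\partial_z\Pi[\vu]=-\Theta[\vu]$, each solution of
\eqref{eq:abs} yields a solution $(\vu,\Pi[\vu],\Theta[\vu])$ of the extended
primitive equations. Thus Theorem~\ref{thm:abs} implies Theorem~\ref{thm:prim}(a).

\subsection{Subsolutions for the abstract Euler equation}

Given $Z\in C([0,T])$, put $\BG[\vu]=(Z-\Pi[\vu])\BI-\BH[\vu]$. From now on $J$ is
either $(0,T)$ or $[0,T)$. The second choice will let us change the initial
velocity in Section~\ref{sec:diss}.

\begin{dfn}\label{dfn:sub}
A \emph{subsolution on $J$} is a pair $(\vu,\BV)$ such that
\begin{enumerate}
\item $\vu\in Y\cap C_b(J\times U';\BR^3)$ and $\BV\in C_b(J\times U';\Sym)$;
\item $\partial_t\vu+\diver\BV=0$ in $\CD'(Q)$;
\item the \emph{defect} $\BD=\BV+\BG[\vu]-\vu\otimes\vu$ is uniformly positive
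definite on $[\tau,T)\times U'$ for each $\tau\in J$.
\end{enumerate}
\end{dfn}

For $J=(0,T)$ and $U'=U$ this is the notion used in \cite{CM}. Condition
\eqref{eq:Z} makes $(\vu_0,0)$ a subsolution for both choices of $J$. Every
subsolution satisfies
\begin{equation}\label{eq:defect}
 \partial_t\vu+\diver(\vu\otimes\vu-\BG[\vu])=-\diver\BD,\qquad
 |\vu|^2+\tr\BD=\tr\BG[\vu].
\end{equation}
For $\BD=0$ these identities become the equation in \eqref{eq:abs} and the
constraint \eqref{eq:energy}. The second one also shows that
\begin{equation}\label{eq:bound}
 \tr\BG[\vu]\le M^2\quad\Longrightarrow\quad|\vu|\le M,\quad|\BD|\le M^2 .
\end{equation}

\section{Existence result for the abstract Euler-type system}\label{sec:ex}

A \emph{cut-off} is a function $\chi\in\CD(J\times U')$ with $0\le\chi\le1$. If
$0\in J$, it need not vanish at $t=0$. The next lemma is proved in
Section~\ref{sec:osc}.

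\begin{lem}[Oscillatory lemma]\label{lem:osc}
Let $(\vu,\BV)$ be a subsolution on $J$ with defect $\BD$ and
$\tr\BG[\vu]\le M^2$, and let $\chi$ be a cut-off. There are smooth pairs
$(\vw_\mu,\BW_\mu)$, supported in $\supp\chi$, such that as $\mu\to\infty$:
\begin{itemize}
\item[\rm(i)] $\vw_\mu\wto0$;
\item[\rm(ii)] $\|\vw_\mu(t)\|^2\ge c\,\|(\chi\BD)(t)\|^2-o(1)$ uniformly in
$t\in J$, where $c>0$ depends only on $M$;
\item[\rm(iii)] $(\vu+\vw_\mu,\BV+\BW_\mu)$ is a subsolution on $J$ for all large
$\mu$.
\end{itemize}
\end{lem}

\begin{lem}\label{lem:iter}
Let $(\vu_1,\BV_1)$ be a subsolution on $J$, let $\chi_1,\chi_2,\dots$ be cut-offs,
and let $\varepsilon>0$. There are subsolutions $(\vu_n,\BV_n)$ on $J$, with defects
$\BD_n$, and a field $\vu\in Y$ such that:
\begin{itemize}
\item $\vu_n,\BV_n,\BD_n$ are uniformly bounded, and
$(\vu_{n+1},\BV_{n+1})=(\vu_n,\BV_n)$ outside $\supp\chi_n$;
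\item $\vu_n\wto\vu$ and $\|\vu-\vu_1\|_*\le\varepsilon$;
\item $\vu_n(t)\to\vu(t)$ and $(\chi_n\BD_n)(t)\to0$ strongly in $L^2(U)$ for every
$t\in J$.
\end{itemize}
\end{lem}

\begin{proof}
Put $M^2=3+\sup\tr\BG[\vu_1]$. Given $(\vu_n,\BV_n)$ with $\tr\BG[\vu_n]\le M^2$,
define $(\vu_{n+1},\BV_{n+1})$ by Lemma~\ref{lem:osc} with the cut-off $\chi_n$, and
write $\vv_n=\vu_{n+1}-\vu_n$. By (H1) and \eqref{eq:compact}, we can take $\mu$ so
large that, for all $t\in J$,
\begin{gather}
 \|\vv_n\|_*\le\varepsilon2^{-n},\qquad
 \sup_{Q'}\big|\BG[\vu_{n+1}]-\BG[\vu_n]\big|\le2^{-n},\label{eq:it1}\\
 \sum_{m<n}|\langle\vv_m(t),\vv_n(t)\rangle|\le2^{-n},\qquad
 c\,\|(\chi_n\BD_n)(t)\|^2\le\|\vv_n(t)\|^2+2^{-n}.\label{eq:it2}
\end{gather}
Summing the second bound in \eqref{eq:it1} gives $\tr\BG[\vu_{n+1}]\le M^2$, so the
induction continues. By \eqref{eq:bound} and \eqref{eq:it1}, the fields $\vu_n$,
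$\BD_n$ and $\BG[\vu_n]$ are uniformly bounded, and hence so are the $\BV_n$. The
first bound in \eqref{eq:it1} now gives $\vu_n\wto\vu\in Y$ with
$\|\vu-\vu_1\|_*\le\varepsilon$.

Fix $t\in J$. Expanding the square and using \eqref{eq:it2}, we get
\[
 \Big|\,\|\vu_{l+1}(t)-\vu_m(t)\|^2-\sum_{n=m}^l\|\vv_n(t)\|^2\Big|\le2^{1-m}
 \qquad(m\le l).
\]
For $m=1$ this shows that $\sum_n\|\vv_n(t)\|^2<\infty$. Letting $m\to\infty$, we
then see that $(\vu_n(t))$ is a Cauchy sequence in $L^2(U)$. Finally,
$(\chi_n\BD_n)(t)\to0$ by the second bound in \eqref{eq:it2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
Let $(\vu_1,\BV_1)$ be a subsolution on $J=(0,T)$ with $\vu_1(0)=\vu_0$; under
\eqref{eq:Z}, take $(\vu_0,0)$. Apply Lemma~\ref{lem:iter} with cut-offs
$\chi_n\to1$ pointwise on $J\times U'$. The defects are uniformly bounded, so
$\BD_n(t)\to0$ and $\vu_n(t)\to\vu(t)$ in $L^2(U)$ for every $t\in(0,T)$. By
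dominated convergence, both limits also hold in $L^2(Q)$. Moreover,
$\BG[\vu_n]\to\BG[\vu]$ uniformly. Passing to the limit in \eqref{eq:defect} gives
the equation in \eqref{eq:abs}, and \eqref{eq:energy} for every $t\in(0,T)$. Each
$\vu_n-\vu_1$ has compact support in $Q$, so by (H2) and (H1),
\begin{equation}\label{eq:initial}
 \vu(0)=\vu_1(0),\qquad\Pi[\vu](0)=\Pi[\vu_1](0).
\end{equation}
The field $\vu_1$ violates \eqref{eq:energy}, because $\tr\BD_1>0$. Hence
$0<\|\vu-\vu_1\|_*\le\varepsilon$. As $\varepsilon$ is arbitrary, there are
infinitely many solutions satisfying \eqref{eq:energy} and \eqref{eq:initial}.
\end{proof}

\section{Proof of Lemma~\ref{lem:osc}}\label{sec:osc}

Apart from the change in $\BG$, adding $(\vw,\BW)$ to $(\vu,\BV)$ lowers the defect
by
\[
 \BB(\vu;\vw,\BW)=\vu\otimes\vw+\vw\otimes\vu+\vw\otimes\vw-\BW .
\]
This expression is convex in $(\vw,\BW)$ for the order of quadratic forms, since
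its only nonlinear term is the form $\vy\mapsto(\vw\cdot\vy)^2$. Let $K=\supp\chi$,
and choose $\delta>0$ with $\BD\ge\delta\BI$ on $K$.

\medskip\noindent\emph{Step 1: one point.}
At a given point of $K$, let $\vxi$ be a unit eigenvector of $\BD$ for its largest
eigenvalue $|\BD|$. Write $\vu=\alpha\vxi+\beta\vk$ with a unit vector
$\vk\perp\vxi$, and put
\[
 \BS=\beta(\vxi\otimes\vk+\vk\otimes\vxi),\qquad a=\frac{|\BD|}{12M}.
\]
By \eqref{eq:bound}, $|\alpha|\le M$ and $a\le M$. So for $|s|\le a$,
\begin{equation}\label{eq:point}
 \BB(\vu;s\vxi,s\BS)=(2\alpha s+s^2)\,\vxi\otimes\vxi
 \le\tfrac14|\BD|\,\vxi\otimes\vxi\le\tfrac14\BD .
\end{equation}

\noindent\emph{Step 2: a partition of unity.}
Take $0\le\eta\in\CD((-1,1))$ whose integer translates sum to $1$. Products of four
such translates, rescaled by $h>0$, form a partition of unity on $\BR^4$ in which
at most $16$ functions are nonzero at any point. Let $\varphi_1,\dots,\varphi_N$ be
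those whose supports meet $K$. Then
\begin{equation}\label{eq:partition}
 \sum_j\varphi_j=1,\qquad\sum_j\varphi_j^2\ge\tfrac1{16}\qquad\text{on }K .
\end{equation}
Pick $\zeta_j\in K_j=K\cap\supp\varphi_j$, and let
$\vxi_j,\vk_j,\beta_j,\BS_j,a_j$ be the constants given by Step~1 at $\zeta_j$. By
uniform continuity on $K$, we can fix $h$ so small that
$|\BD-\BD(\zeta_j)|+2M|\vu-\vu(\zeta_j)|\le\delta/12$ on each $K_j$. Together with
\eqref{eq:point} this gives, on $K_j$,
\begin{equation}\label{eq:near}
 \BB(\vu;s\vxi_j,s\BS_j)\le\tfrac14\BD+\tfrac{\delta}{12}\BI\le\tfrac13\BD
 \quad\text{for }|s|\le a_j,\qquad a_j\ge\frac{|\BD|}{24M}.
\end{equation}

\noindent\emph{Step 3: the perturbation.}
Give the $j$-th wave the phase $\psi_j=j\mu(\vk_j\cdot\vx-\beta_jt)$, and set
\begin{gather*}
 \vA=\curl\sum_{j=1}^N\frac{a_j\chi\varphi_j\sin\psi_j}{(j\mu)^3}\,
      \vk_j\times\vxi_j,\\
 \vw_\mu=\Delta\vA,\qquad\BW_\mu=-\partial_t(\nabla\vA+\nabla\vA^T).
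\end{gather*}
These fields are smooth and supported in $K$. Since $\diver\vA=0$, the symmetric
matrix $\BW_\mu$ is trace-free, $\diver\vw_\mu=0$, and
$\partial_t\vw_\mu+\diver\BW_\mu=0$. Every term of $(\vw_\mu,\BW_\mu)$ in which one of
the three derivatives falls on $\chi\varphi_j$ is uniformly $O(1/\mu)$. Using
$\vk_j\times(\vk_j\times\vxi_j)=-\vxi_j$ in the remaining terms, we find
\begin{equation}\label{eq:main}
 (\vw_\mu,\BW_\mu)=\sum_j\varphi_j\,(s_j\vxi_j,s_j\BS_j)+O(1/\mu),\qquad
 s_j=a_j\chi\cos\psi_j .
\end{equation}

\noindent\emph{Step 4: proof of {\rm(i)} and {\rm(ii)}.}
For fixed $g\in\CD(J\times U')$ and $\vk\ne0$, integration by parts in $\vx$ gives
\[
 \int_Ug(t,\vx)\cos(\mu\vk\cdot\vx+b)\de\vx=O(1/\mu)
 \quad\text{uniformly in }t\text{ and }b\in\BR .
\]
By \eqref{eq:main}, the $\vw_\mu$ are uniformly bounded, and (i) follows by density
of smooth test functions. Next, $2\cos\psi_i\cos\psi_j$ is the sum of the terms
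$\cos(\psi_i\pm\psi_j)$, with spatial wave vectors $\mu(i\vk_i\pm j\vk_j)$. Since
the $\vk_j$ are unit vectors, such a wave vector vanishes only for $i=j$ and the
minus sign. Hence, uniformly in $t$,
\[
 \|\vw_\mu(t)\|^2=\frac12\int_U\chi^2\sum_ja_j^2\varphi_j^2\de\vx+O(1/\mu)
 \ge\frac{\|(\chi\BD)(t)\|^2}{32\,(24M)^2}-O(1/\mu),
\]
by \eqref{eq:partition} and \eqref{eq:near}. This is (ii).

\medskip\noindent\emph{Step 5: proof of {\rm(iii)}.}
At each point of $K$, the sum in \eqref{eq:main} is a convex combination of pairs to
which \eqref{eq:near} applies. Thus, for large $\mu$,
\[
 \BB(\vu;\vw_\mu,\BW_\mu)\le\tfrac13\BD+O(1/\mu)\,\BI\le\tfrac12\BD
 \quad\text{on }K .
\]
Outside $K$ the left-hand side vanishes. The new defect is therefore at least
\[
 \tfrac12\BD+\big(\BG[\vu+\vw_\mu]-\BG[\vu]\big).
\]
There is $\tau\in J$, independent of $\mu$, such that the bracket vanishes for
$t<\tau$: take $\tau=0$ if $0\in J$, and use (H2) otherwise. For $t\ge\tau$, the
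matrix $\BD$ is uniformly positive definite, while the bracket tends to zero
uniformly by (i) and (H1). So for large $\mu$ the new defect is at least
$\frac14\BD$ on $J\times U'$. \qed

\section{Dissipative solutions}\label{sec:diss}

For dissipative solutions we need \eqref{eq:energy} at $t=0$ as well.

\begin{thm}\label{thm:diss}
Assume {\rm(H1)} and {\rm(H2)}, and let $Z\in C([0,T])$ satisfy
\begin{equation}\label{eq:Z0}
 \inf_{Q'}\big(Z-\Pi[0]-\lambda_{\max}(\BH[0])\big)>0 .
\end{equation}
There is a solenoidal $\vu_0\in L^\infty(U;\BR^3)$ for which \eqref{eq:abs} has
infinitely many weak solutions satisfying \eqref{eq:energy} for every $t\in[0,T)$.
In particular,
\[
 E_{abs}(t)=\int_U\big(\tfrac12|\vu|^2+\tfrac32\Pi[\vu]\big)(t,\vx)\de\vx
 =\tfrac32|U|\,Z(t)\qquad\text{on }[0,T).
\]
\end{thm}

A large constant $Z$ makes $E_{abs}$ constant, and a large decreasing $Z$ makes it
decrease. In Section~\ref{sec:refbous} we have $E_{abs}=E_{Bous}$. In
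Section~\ref{sec:refprim} we have $E_{abs}=E_{Prim}$, because $\Pi[\vu]$ has mean
zero. Part (b) of Theorems~\ref{thm:bous} and~\ref{thm:prim} follows.

\subsection{Construction of initial data}

As in \cite[Section~5]{DS10}, we let the perturbations concentrate at a single
time. Here this only amounts to another choice of cut-offs in
Lemma~\ref{lem:iter}.

\begin{proof}[Proof of Theorem~\ref{thm:diss}]
Choose $\sigma>0$ so small that $\widetilde Z(t)=Z(t)-\sigma t$ still satisfies
\eqref{eq:Z0}. Then $(0,0)$ is a subsolution on $J=[0,T)$ for $\widetilde Z$. Apply
Lemma~\ref{lem:iter} to it, with cut-offs such that
\[
 \supp\chi_n\subseteq[0,T/n)\times U',\qquad
 \chi_n(0,\cdot)\to1\ \text{ pointwise on }U' .
\]
Call the limit $\overline\vu$, and put $\vu_0=\overline\vu(0)$. Then
$\vu_n(0)\to\vu_0$ and $\BD_n(0)\to0$ in $L^2(U)$. As $\widetilde Z(0)=Z(0)$, the
second identity in \eqref{eq:defect} gives
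\begin{equation}\label{eq:zero}
 \tfrac12|\vu_0|^2+\tfrac32\Pi[\overline\vu](0)=\tfrac32Z(0)
 \quad\text{a.e. in }U .
\end{equation}

For $t>T/m$, the pairs $(\vu_n,\BV_n)$ with $n\ge m$ all coincide. So on
$(0,T)\times U'$ they converge boundedly to a continuous pair
$(\overline\vu,\overline\BV)$, and
$\partial_t\overline\vu+\diver\overline\BV=0$ in $\CD'(Q)$. By (H1), its defect with
respect to the original profile $Z$ is
\[
 \lim_{n\to\infty}\BD_n+\sigma t\,\BI\ge\sigma t\,\BI .
\]
Hence $(\overline\vu,\overline\BV)$ is a subsolution on $(0,T)$ for $Z$. Starting from
it, the proof of Theorem~\ref{thm:abs} gives infinitely many solutions with initial
value $\vu_0$ that satisfy \eqref{eq:energy} on $(0,T)$. By \eqref{eq:initial} and
\eqref{eq:zero}, they satisfy it at $t=0$ too.
\end{proof}

\section{Appendix}\label{sec:app}

\subsection{A right inverse of the divergence}

In place of the Lam\'e system of \cite{CM} we use a convolution. It is a
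whole-space version of the inverse divergence of \cite{DS13}.

\begin{lem}\label{lem:div}
There is a linear map $\CR\colon L^\infty(U;\BR^3)\to C(\overline U;\Sym)$ with
$\diver\CR\vf=\vf$ in $\CD'(U)$. Applied at each time, it sends bounded elements of
$C([0,T];L^2_w)$ to continuous functions on $\overline Q$, and $\vf_n\wto\vf$ implies
$\CR\vf_n\to\CR\vf$ uniformly.
\end{lem}

\begin{proof}
For $\vf\in\BR^3$ consider the symmetric trace-free matrix
\[
 \BK(\vx)[\vf]=\frac3{16\pi}\left(
 \frac{\vx\otimes\vf+\vf\otimes\vx-(\vx\cdot\vf)\BI}{|\vx|^3}
 +\frac{\vx\cdot\vf}{|\vx|^5}\,\vx\otimes\vx\right).
\]
Away from the origin both terms are divergence-free: the first because
$\vx/|\vx|^3$ has zero divergence and curl, the second because
$\vx\cdot\vf/|\vx|^5$ is homogeneous of degree $-4$. The flux through any sphere
about the origin is
$\frac3{16\pi}\int_{S^2}(\vf+(\vn\cdot\vf)\vn)\de S(\vn)=\vf$. Thus
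$\diver\BK[\vf]=\vf\delta_0$, and we put
$\CR\vf(\vx)=\int_U\BK(\vx-\vy)[\vf(\vy)]\de\vy$. Since $\BK$ is locally integrable,
$\vx\mapsto\BK(\vx-\cdot)$ is continuous from $\overline U$ to $L^1(U)$ and has
compact range. This and \eqref{eq:compact} give the remaining claims.
\end{proof}

\subsection{Parabolic regularity}

Let $\partial U\in C^2$ and $\CE=C([0,T];L^2(U))\cap L^2(0,T;W^{1,2}_0(U))$. We use
the following classical facts; see \cite[Chapter~III]{LSU} for the first two and
\cite{DHP} for the third.
\begin{itemize}
\item[(P1)] For $\vu\in L^\infty(Q;\BR^3)$ and $\theta_0\in C_b(U)$, the problem
$\partial_t\theta+\vu\cdot\nabla\theta=L\theta$, $\theta(0)=\theta_0$, has a unique
distributional solution $\Theta[\vu]\in\CE$. It satisfies
$|\Theta[\vu]|\le\sup|\theta_0|$, and it stays bounded in $\CE$ when $\vu$ stays
bounded in $L^\infty$. The function $\Theta[0]$ is continuous on $[0,T]\times U$.
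\item[(P2)] Let $\vartheta\in\CE$ solve
$\partial_t\vartheta-L\vartheta=\diver\vf$, $\vartheta(0)=0$, with
$|\vartheta|+|\vf|\le C$. Then $\vartheta$ is H\"older continuous on $\overline Q$,
with exponent and norm controlled by $C,L,U,T$.
\item[(P3)] For $1<q<\infty$ and $g\in L^q(Q)$, the problem
$\partial_t\vartheta-L\vartheta=g$, $\vartheta(0)=0$, has a unique solution in
$\CW_q$. The operator $L$ with domain $W^{2,q}\cap W^{1,q}_0$ generates a semigroup
$e^{tL}$ on $L^q(U)$, and these semigroups agree for different $q$.
\end{itemize}

\begin{lem}\label{lem:heat}
Let $\theta_0\in C_b(U)$. Then $\Theta$ maps $Y$ into $C_b([0,T]\times U)$, and
$\vu_n\wto\vu$ implies $\Theta[\vu_n]\to\Theta[\vu]$ uniformly. The restriction of
$\Theta[\vu]$ to $[0,\tau]$ depends only on that of $\vu$. Under \eqref{eq:trace},
$\Theta[\vu]\in\CW_q$ for some $q\in(1,\infty)$.
\end{lem}

\begin{proof}
Since $\diver\vu=0$, (P2) applies to $\Theta[\vu]-\Theta[0]$ with
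$\vf=-\Theta[\vu]\vu$. So $\Theta[\vu]$ is continuous. If $\vu_n\wto\vu$, then by
(P1), (P2) and the Arzel\`a--Ascoli theorem, every subsequence of $\Theta[\vu_n]$ has
a further subsequence converging uniformly, and weakly in $L^2(0,T;W^{1,2}_0)$. The
limit lies in $\CE$ and solves $\partial_t\theta+\diver(\theta\vu)=L\theta$,
$\theta(0)=\theta_0$. By uniqueness it equals $\Theta[\vu]$. Uniqueness also gives the
claim about $[0,\tau]$.

In \eqref{eq:trace} we may assume $q\le2$, so that
$g=-\vu\cdot\nabla\Theta[\vu]\in L^2(Q)\subseteq L^q(Q)$. Add to $\Psi$ the solution
from (P3) with right-hand side $g-(\partial_t-L)\Psi$. This gives $\theta\in\CW_q$ with
$(\partial_t-L)\theta=g$ and $\theta(0)=\theta_0$. Both $\theta(t)$ and $\Theta[\vu](t)$
equal $e^{tL}\theta_0+\int_0^te^{(t-s)L}g(s)\de s$, so $\Theta[\vu]\in\CW_q$.
\end{proof}

\end{document}
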